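\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exm}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\NN}{\mathrm{NN}}
\newcommand{\Camb}{\mathrm{Camb}}
\newcommand{\Se}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
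\newcommand{\cZ}{\mathcal Z}
\newcommand{\sP}{\mathsf P}
\newcommand{\sI}{\mathsf I}
\newcommand{\sS}{\mathsf S}

\title[Serre windows, rowmotion, and root posets]
{Serre windows, rowmotion and Chapoton's conjecture on root posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapoton conjectured that the lattice of order ideals of a root poset is
derived equivalent to the Cambrian lattices of the same type, and is
fractionally Calabi--Yau. We give a type-independent reduction of this
conjecture to a monotonicity property of rowmotion on antichains. On each
side we translate the proper parabolic subcategories by the inverse Serre
functor, for as long as a rowmotion return time prescribes. When the
monotonicity holds, this produces two tilting complexes with the same
endomorphism algebra. We verify the property for $E_6$ and $F_4$, and for
the classical types and $G_2$. The conjecture therefore holds, over any
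field, in every irreducible type except possibly $E_7$ and $E_8$. For these
two types it is reduced to an explicit finite check, which is not carried
out here.
\end{abstract}

\subjclass[2020]{16G20, 18G80, 17B22, 05E18}
\keywords{derived equivalence, root poset, Cambrian lattice, rowmotion,
Serre functor, fractionally Calabi--Yau algebra}
\maketitle

\section{Introduction}

Our argument has a categorical half and a combinatorial half. The first
rebuilds a derived category from its proper parabolic subcategories, by
moving them with the Serre functor. The second controls how long each
parabolic object can be moved, in terms of rowmotion. Throughout, $\kk$ is a
field and $\Phi$ is a finite crystallographic root system with Dynkin
diagram $\Delta$. We write $\NN$ for the set of antichains of the root poset
$\Phi^+$, ordered by inclusion of the ideals they generate. We write $\Camb$
for a Cambrian lattice of type $\Delta$, and $\cD(X)$ for the bounded
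derived category of the incidence algebra of a finite poset $X$.

In type $A$ these are the Dyck and Tamari lattices. Chapoton predicted that
they are derived equivalent; see \cite{Chapoton}. For general root systems
he conjectured that $\cD(\NN)$ is fractionally Calabi--Yau and that
\begin{equation}\label{eq:conj}
 \cD(\NN)\simeq\cD(\Camb);
\end{equation}
see \cite{Yildirim,CDIM}. Pan \cite{Pan} proved the Calabi--Yau property for
all coprime rational Dyck lattices, and the type $A$ case of \eqref{eq:conj}
is proved in \cite{Tamari}. Both papers work with lattice paths, which do
not describe the exceptional root posets.

We use rowmotion instead. It is the permutation $\rho$ of $\NN$ sending $A$
to the set of minimal roots not below any root of $A$. A \emph{profile} is a
function $g\colon\Delta\to\mathbb Z_{\geq0}$ whose values at adjacent
vertices differ by at most one. Put
\[
 O_g=\{A\in\NN:\ \alpha_s\notin\rho^{1-k}A
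 \text{ for all }s\in\Delta\text{ and }1\leq k\leq g(s)\}.
\]
Integers are regarded as constant profiles, and $O^J_g$ is the same set for
a subdiagram $J$. A set of antichains is a \emph{complex} if it is closed
under taking subsets.

\begin{theorem}[Theorem~\ref{thm:comparison}]
Suppose that $O_q$ is a complex for every integer $q\geq0$, and that $O^J_g$
is a complex for every $J\subsetneq\Delta$ and every profile $g$ on $J$.
Then $\cD(\NN)\simeq\cD(\Camb)$.
\end{theorem}

The hypothesis involves neither categories nor the Cambrian lattice. It says
that enlarging an antichain cannot delay the appearance of simple roots
under inverse rowmotion.

\begin{theorem}[Propositions~\ref{prop:A}, \ref{prop:D}, \ref{prop:E6} and
\ref{prop:fold}]
In types $E_6$ and $F_4$, the set $O_q$ is a complex for every integer
$q\geq0$. In the classical types and in type $G_2$, the set $O_g$ is a
complex for every profile $g$.
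\end{theorem}

\begin{corollary}[Corollary~\ref{cor:main}]
Let $\Phi$ be irreducible, with Coxeter number $h$, and not of type $E_7$ or
$E_8$. Then \eqref{eq:conj} holds, and the Serre functor of $\cD(\NN)$
satisfies $\Se^{2h+2}\cong[2|\Phi^+|]$.
\end{corollary}

Thus $\Se^{26}\cong[72]$ for the $833$ ideals of type $E_6$, and
$\Se^{26}\cong[48]$ for the $105$ ideals of type $F_4$. We do not prove the
conjecture for $E_7$ or $E_8$. Section~\ref{subsec:remaining} states the
finite check that would do so.

Several ingredients are due to others. Tilting complexes formed from
consecutive Serre translates of one object occur in the work of Xing
\cite{Xing} and Pan \cite{Pan}. Our windows differ in that each summand has
its own length. Rognerud \cite{Rognerud} proved that Tamari lattices are
fractionally Calabi--Yau, and Kleinau \cite{Kleinau} extended this to all
Cambrian lattices. We use Kleinau's theorem only in the last step. The
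reflection equivalences of Section~\ref{sec:cambrian} are Ladkani's
flip-flops \cite{Lad1,Lad2}, extended to all Dynkin types by Goguet
\cite{Goguet}. They also show that \eqref{eq:conj} does not depend on the
orientation. Finally, the return times on the two sides are matched by the
bijection of Armstrong, Stump and Thomas \cite{AST}. Its statement is
uniform, although its proof there is by cases.

Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:window}
constructs the windows. Section~\ref{sec:cambrian} treats Cambrian lattices,
and Section~\ref{sec:comparison} proves the comparison theorem. The
hypothesis is verified in Sections~\ref{sec:classical}
and~\ref{sec:exceptional}.

\section{Preliminaries and conventions}\label{sec:prelim}

\subsection{Modules over posets}

Modules over a finite poset $X$ are covariant functors to finite-dimensional
vector spaces. The projective $P_x$ is constant on $\{y\geq x\}$, the
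injective $I_x$ is constant on $\{y\leq x\}$, and $\Se P_x=I_x$. An object
\emph{vanishes} at $x$ if its value there is acyclic.

For $U\subseteq X$, let $\cP(U)$ be the thick subcategory generated by the
$P_x$ with $x\in U$. Membership in $\cP(U)$ can be read from a minimal
projective resolution, so $\cP(U)\cap\cP(V)=\cP(U\cap V)$. The right
orthogonal $\cP(U)^\perp$ consists of the objects vanishing on $U$.
Restriction $\cD(X)\to\cD(U)$ has a fully faithful left adjoint, which sends
$P_x$ to $P_x$ and has image $\cP(U)$.

\subsection{Torsion classes}

Let $H$ be a finite-dimensional hereditary algebra of type $\Delta$, over
any field. Its simple, projective and injective modules are $\sS_s$, $\sP_s$
and $\sI_s$. We draw an arrow $t\to s$ when $\Ext^1(\sS_t,\sS_s)\neq0$. Thus
$\sS_t$ is injective at a source and $\sS_s$ is projective at a sink. The
lattice $\tors H$ of torsion classes is the Cambrian lattice of this
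orientation.

We use the following facts \cite{IT,Ringel}. The map
$\cW\mapsto\operatorname{Fac}\cW$ is a bijection from wide subcategories to
torsion classes. The corresponding torsion-free class is
$\operatorname{Sub}(\cW^\perp)$, where $\perp$ refers to both $\Hom$ and
$\Ext^1$. Wide subcategories are identified with thick subcategories of
$D^b(H)$. The map $\kappa\cW=\cW^\perp$ is therefore a permutation of
$\tors H$, and $\kappa^2\cW=\tau\cW$ by Serre duality.

For $J\subseteq\Delta$, let $\md H_J$ be the category of modules supported
on $J$. Suppose $J=\Delta\setminus\{s\}$. The projection
\[
 p\colon\tors H\to\tors H_J,\qquad \cT\mapsto\cT\cap\md H_J,
\]
has the inclusion as its left adjoint. Its right adjoint $j$ sends a torsion
class to the torsion class of $\md H$ with the same torsion-free class. The
image of $j$ is the upper set $\{\cT:\sP_s\in\cT\}$. By adjointness,
$p^*P_u=P_u$ and $p^*I_u=I_{j(u)}$, compatibly with morphisms. Hence
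\begin{equation}\label{eq:pull}
 p^*\Se_J\cong\Se j_!,
\end{equation}
where $\Se_J$ is the Serre functor of $\cD(\tors H_J)$ and $j_!$ is
extension by zero.

\subsection{Parabolic subposets}

Let $\NN_J$ be the set of antichains supported on $J$. It is the lattice
$\NN$ of the subdiagram $J$.

Fix a bipartition $\Delta=L\sqcup R$. Choose $H$ so that the vertices of $L$
are sinks and those of $R$ are sources, and put $\Camb=\tors H$. Define
\[
 \Camb_J=\{\cT:\ \sS_s\in\cT\text{ for }s\in L\setminus J,\quad
 \sS_t\notin\cT\text{ for }t\in R\setminus J\}.
\]
For a source $t$, the set $\Camb_{\Delta\setminus t}$ is the image of the
inclusion above. For a sink $s$, the set $\Camb_{\Delta\setminus s}$ is the
image of $j$. Removing one vertex at a time, we see that
$\cT\mapsto\cT\cap\md H_J$ identifies $\Camb_J$ with $\tors H_J$.
Subdiagrams always carry the induced bipartition.

\begin{theorem}[{\cite{AST}}]\label{thm:AST}
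For every bipartition there are bijections $\Theta_J\colon\NN_J\to\tors H_J$,
for $J\subseteq\Delta$, such that $\Theta_J\rho_J=\kappa_J\Theta_J$.
Moreover, $\Theta_\Delta$ maps $\NN_J$ onto $\Camb_J$, and its restriction
is $\Theta_J$ under the above identification.
\end{theorem}

In \cite{AST} the target is the set of noncrossing partitions for
$c=c_Lc_R$. The two properties read $\Theta(\rho A)=\Theta(A)^{-1}c$ and
$\Theta(A)=\bigl(\prod_{s\in L\setminus J}s\bigr)\Theta_J(A)$ for
$A\in\NN_J$. To translate, use the bijection $w$ of \cite{IT,Ringel} from
wide subcategories to noncrossing partitions, normalized by
$w(\cW)w(\cW^\perp)=c$. Removing a source does not change $w$. For a sink
$s$, the map $j$ preserves $\cW^\perp$, and so multiplies $w$ on the left by
$s$.

\subsection{Profiles and their subcategories}

Let $(X,\rho)$ denote either $(\NN,\rho)$ or $(\Camb,\kappa)$. Write $r_J$
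for restriction to $X_J$ and $i_J$ for its left adjoint. Put
\[
 \cK_s=\cP(X_{\Delta\setminus s})^\perp,\qquad \cK=\bigcap_s\cK_s .
\]
A superscript $J$ denotes the same construction in $\cD(X_J)$. For $t\in J$
we have
\begin{equation}\label{eq:BC}
 i_J\cK^J_t=\cP(X_J)\cap\cK_t .
\end{equation}
The inclusion $\supseteq$ follows from $r_Ji_J\cong\mathrm{id}$. For the
other inclusion we may assume that $J$ omits one vertex. Then $i_J$ is either
extension by zero or pullback along the projection $X\to X_J$. For $\NN$,
this projection intersects an ideal with $\Phi_J^+$. In both lattices it
sends $X_{\Delta\setminus t}$ into $X_{J\setminus t}$, which gives the claim.

\begin{definition}
An element $x\in X$ has a \emph{hit} at the position $(s,k)$, where
$k\geq1$, if $\rho^{-k}x\in X_{\Delta\setminus s}$. For a profile $g$, let
$O_g$ be the set of elements having no hit $(s,k)$ with $k\leq g(s)$, and put
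\[
 \cE_g=\bigcap_{s\in\Delta}\ \bigcap_{k=1}^{g(s)}\Se^k\cK_s .
\]
We also allow the symbol $g=\infty$, with $O_\infty=\varnothing$ and
$\cE_\infty=0$.
\end{definition}

An antichain $A$ has a hit at $(s,k)$ exactly when $\alpha_s\in\rho^{1-k}A$,
so this agrees with the introduction. By Theorem~\ref{thm:AST}, $\Theta$
identifies the sets $O_g$ of the two lattices. Call a triangle equivalence
\emph{marked} if it carries each $\cK_s$ onto $\cK_s$. Equivalences commute
with Serre functors, so a marked equivalence preserves every $\cE_g$.

\section{Serre windows of varying length}\label{sec:window}

\subsection{The tilting object}

\begin{theorem}\label{thm:window}
Let $(T_A)_{A\in\partial}$ be a finite family in $\cD(X)$ with
$\Hom(T_A,T_B[n])=0$ for $n\neq0$ and $\Hom(T_A,\cK)=0$. Let
$\ell\colon\partial\to\mathbb Z_{\geq1}$ be a function. Assume that
\begin{enumerate}
\item $T_A\in\cE_q$ whenever $q<\ell(A)$;
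\item $\cE_q$ is generated by $\cE_q\cap\cK$ and the $T_A$ with
$\ell(A)>q$;
\item $\cE_q=0$ for large $q$.
\end{enumerate}
Then
\[
 T=\bigoplus_{A\in\partial}\ \bigoplus_{q=0}^{\ell(A)-1}\Se^{-q}T_A
\]
is a tilting complex. The linear category on its displayed summands depends
only on $\ell$ and on the linear category on the $T_A$.
\end{theorem}

\begin{proof}
By (1), $\Se^{-k}T_B\in\cK$ for $1\leq k<\ell(B)$. Thus
$\Hom(\Se^{-p}T_A,\Se^{-q}T_B[n])=0$ for summands with $p<q$. For $p>q$,
this space is dual to $\Hom(\Se^{-q}T_B[n],\Se^{1-p}T_A)$, which vanishes
for the same reason unless $p=q+1$. Therefore
\[
 \Hom(\Se^{-p}T_A,\Se^{-q}T_B[n])\cong
 \begin{cases}
 \Hom(T_A,T_B),&n=0,\ p=q,\\
 D\Hom(T_B,T_A),&n=0,\ p=q+1,\\
 0,&\text{otherwise}.
 \end{cases}
\]
By naturality of Serre duality, the spaces in the first line act on those in
the second as on the dual bimodule. A composite of two morphisms from the
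second line lies in a zero space. This determines all compositions.

By definition, $\cE_q\cap\cK=\Se^{-1}\cE_{q+1}$. So (2), (3) and descending
induction show that $\Se^{-q}\cE_q$ lies in the thick closure of $T$ for
every $q$. The case $q=0$ is generation.
\end{proof}

\subsection{The antichain side}

\begin{proposition}\label{prop:NN}
Let $g$ be a profile, and suppose that $O_{\max(g-n,0)}\subseteq\NN$ is a
complex for every $n\geq0$. Then $\cE_g=\cP(O_g)$ in $\cD(\NN)$.
\end{proposition}

\begin{proof}
The module $P_A$ is constant on the ideals containing $A$. Let $Q_A$ be
constant on the ideals disjoint from $A$. Then $\Se P_A=Q_{\rho A}$. There
is a Koszul resolution
\[
 0\to P_A\to\cdots\to\bigoplus_{\alpha\in A}P_{\{\alpha\}}
 \to P_\varnothing\to Q_A\to0,
\]
with one term $P_B$ for each $B\subseteq A$; compare \cite{IM}. Indeed, at
an ideal $I$ the projective terms form the augmented chain complex of the
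simplex on $A\cap I$. By induction on $|A|$, the modules $Q_A$ indexed by a
complex $O$ generate $\cP(O)$.

Now argue by induction on $\max g$, the case $g=0$ being trivial. Put
$g'=\max(g-1,0)$. The antichains whose support contains $s$ form an upper
set, and $\cK_s$ is generated by their projectives. Hence
\[
 \Se^{-1}\cE_g=\cE_{g'}\cap\bigcap_{g(s)\geq1}\cK_s=\cP(\rho^{-1}O_g).
\]
So $\cE_g$ is generated by the $Q_A$ with $A\in O_g$, and equals $\cP(O_g)$.
\end{proof}

\section{Cambrian lattices and parabolic restriction}\label{sec:cambrian}

The results of this section hold in every Dynkin type.

\subsection{Reflection at a source}

For the moment, let $H$ have any orientation. Let $\cZ^0_s$ consist of the
objects of $\cD(\tors H)$ vanishing on $\tors H_{\Delta\setminus s}$. For
$k\in\mathbb Z$, put
\[
 \cZ_s^k=\Se^k\cZ_s^0,\qquad
 \Sigma_s^k=\{\cW:\ \sI_s\in\kappa^{1-k}\cW\}\subseteq\tors H .
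\]
Then $\Sigma_s^0=\tors H_{\Delta\setminus s}$. The set $\Sigma_s^{-1}$ is
defined by $\sP_s\in\cW$, so it is the image of $j$. Taking right
orthogonals in \eqref{eq:pull} shows that $\cZ_s^{-1}$ consists of the
objects vanishing on $\Sigma_s^{-1}$.

Let $t$ be a source, and let $H'$ be the reflected algebra. Identify
$D^b(H)$ with $D^b(H')$, so that $\sS_t=\sS'_t[1]$ and all other
indecomposable modules agree. Then $\sI'_s=\sI_s$ for $s\neq t$, and
$\sI'_t=\tau\sI_t$.

\begin{lemma}\label{lem:reflect}
There is an equivalence $G\colon\cD(\tors H)\to\cD(\tors H')$ with the
following properties.
\begin{enumerate}
\item $G\cZ_s^k=\cZ_s'^{\,k}$ for $s\neq t$, and
$G\cZ_t^k=\cZ_t'^{\,k-2}$.
\item $\cZ_t^0\cap\cZ_t^1$ consists of the objects vanishing on
$\Sigma_t^0\cup\Sigma_t^1$.
\item For $E\in\cZ_t^0\cap\cZ_t^1$, the objects $E$ and $GE$ are supported
on the same set of thick subcategories.
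\end{enumerate}
\end{lemma}

\begin{proof}
We recall the flip-flop of \cite{Lad2,Goguet}. Put $J=\Delta\setminus t$,
$U=\tors H_J$ and $Y=\{\cT:\sS_t\in\cT\}$. Then $\tors H=U\sqcup Y$, and $U$
is a lower set. Deleting $\sS_t$ identifies $Y$ with the lower set
$\{\cT':\sS_t'\notin\cT'\}$ of $\tors H'$. The complement of the latter
consists of the classes
\[
 u'=\{M\in\md H':M|_J\in u\},\qquad u\in U.
\]
Define $f\colon U\to Y$ by $f(u)=\{M\in\md H:M|_J\in u\}$. Reflection does
not change $M|_J$. So for $y\in Y$,
\[
 u\leq y\iff f(u)\leq y,\qquad y\leq u'\iff y\leq f(u).
\]
A complex over $\tors H$ is thus a morphism $\phi\colon E_U\to f^*E_Y$. By
\cite{Lad1}, replacing it with $f^*E_Y\to\operatorname{Cone}\phi$ defines an
equivalence $G$.

A vertex $s\neq t$ lies in the support of all or none of $u,f(u),u'$. Its
presence in the support of $y$ is unchanged by reflection. Hence
$G\cZ_s^0=\cZ_s'^{\,0}$. Next, $\cZ_t^0=\cP(Y)$, so $\cZ_t^1$ is generated
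by the $I_y$ with $y\in Y$. These generate exactly the objects for which
$\phi$ is a quasi-isomorphism. Hence $G\cZ_t^1=\cZ_t'^{\,-1}$. Applying
powers of $\Se$ proves (1).

It also follows that $\cZ_t^0\cap\cZ_t^1$ is defined by vanishing on
$U\cup f(U)$. A module $N\in\cT$ belongs to the wide subcategory of $\cT$
exactly when every map from $\cT$ to $N$ has its kernel in $\cT$ \cite{IT}.
For $N=\sS_t$, this says that $\cT$ is closed under $M\mapsto M|_J$. So
$f(U)=\Sigma_t^1$, proving (2).

For $E$ as in (3), $GE$ agrees with $E$ on $Y$ and vanishes elsewhere. Let
$y\in Y\setminus f(U)$ have wide subcategory $\cW$. Then $\sS_t\notin\cW$,
so $\cW$ is also wide in $\md H'$. The class $y$ is the least element of $Y$
containing $\cW$. Since $Y$ is a lower set of $\tors H'$, it is the torsion
class of $\cW$ there too.
\end{proof}

\begin{lemma}\label{lem:support}
Let $b\colon\Delta\to\mathbb Z_{\geq-1}$, and put $m=\lceil b/2\rceil$.
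Suppose that $m(t)-m(s)\in\{0,1\}$ for every arrow $t\to s$. Then an object
lies in all $\cZ_s^k$ with $0\leq k\leq b(s)$ if and only if it vanishes on
all the corresponding $\Sigma_s^k$.
\end{lemma}

\begin{proof}
Induct on $\sum_sm(s)$. For $m=0$ this is the definition. Otherwise the
maximum of $m$ is attained at a source $t$, and $b(t)\geq1$. By
Lemma~\ref{lem:reflect}(2), both conditions imply membership in
$\cZ_t^0\cap\cZ_t^1$. Reflect at $t$ and decrease $b(t)$ by two; the
hypothesis on $m$ is preserved. As sets of thick subcategories,
$\Sigma_s'^{\,k}=\Sigma_s^k$ for $s\neq t$, and
$\Sigma_t'^{\,k-2}=\Sigma_t^k$. Parts (1) and (3) of the lemma complete the
induction.
\end{proof}

We return to the bipartite orientation.

\begin{corollary}\label{cor:support}
For every profile $g$, the subcategory $\Se^{-1}\cE_g$ of $\cD(\Camb)$
consists of the objects supported on $\kappa^{-1}O_g$.
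\end{corollary}

\begin{proof}
We have $\cK_t=\cZ_t^0$ for $t\in R$, and $\cK_s=\cZ_s^{-1}$ for $s\in L$.
Apply Lemma~\ref{lem:support} with $b=g-1$ on $R$ and $b=\max(g-2,-1)$ on
$L$. Its hypothesis holds because $g$ is a profile. The remaining conditions
$\cZ_s^{-1}$ are already vanishing conditions.
\end{proof}

\subsection{Restriction to a maximal parabolic}

Every indecomposable of $D^b(H)$ is uniquely of the form $\tau^n\sI_u$. Give
it the level $\lambda=2n$ if $u\in R$, and $\lambda=2n+1$ if $u\in L$.
Irreducible maps lower the level by one, so $\Hom(M,N)\neq0$ implies
$\lambda(M)\geq\lambda(N)$. The objects of nonnegative level are the modules
and their negative shifts. Those of level $-1$ are the $\sS_u[1]$ with
$u\in L$.

For a position $(u,k)$, let $M_{u,k}$ be the object of level $k-1$ or $k-2$
in the $\tau$-orbit of $\sI_u$. Call the position of the \emph{first} or the
\emph{second kind} accordingly. Since $\kappa^2=\tau$, a thick subcategory
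$\cV$ has a hit at $(u,k)$ exactly when
\begin{equation}\label{eq:hit}
 M_{u,k}\in\cV\quad\text{(first kind)},\qquad
 M_{u,k}\in{}^\perp\cV\quad\text{(second kind)}.
\end{equation}
If $\Delta\neq\varnothing$, then $\cV$ and ${}^\perp\cV$ are not both zero.
So $O_q=\varnothing$ for large $q$, and then $\cE_q=0$ in $\cD(\Camb)$ by
Corollary~\ref{cor:support}.

\begin{proposition}\label{prop:restrict}
Let $J=\Delta\setminus\{s\}$ and $q\geq0$. There is a profile $g$ on $J$, or
$g=\infty$, such that $O_q\cap\NN_J=O^J_g$ in $\NN$, and such that on the
Cambrian side
\[
 i_J\cE^J_g\subseteq\cE_q,\qquad r_J\cE_q\subseteq\cE^J_g .
\]
\end{proposition}

\begin{proof}
First suppose that $s\in R$. Then $\Camb_J$ is the set of thick
subcategories $\cV$ of $D_J=D^b(H_J)=\sP_s^\perp$. We find $g$ with
\begin{equation}\label{eq:restrict}
 O_q\cap\Camb_J=O_g^J .
\end{equation}
Since $\sP_s\in{}^\perp\cV$, we can take $g=\infty$ if
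$\lambda(\sP_s)\leq q-2$. Assume that this is not the case.

Let $(u,k)$ be a position for $J$, with object $M\in D_J$. By the
description of the levels $\geq0$ and $-1$, the object $M$ also belongs to a
unique position for $\Delta$ of the same kind. Let $\vartheta(u,k)$ be the
second coordinate of that position. It equals $\lambda(M)+1$ for the first
kind and $\lambda(M)+2$ for the second. Every position for $\Delta$ whose
object lies in $D_J$ arises in this way.

We claim that $\vartheta(u,k)\leq\vartheta(u',k+1)$ when $u'$ equals or is
adjacent to $u$. If it is adjacent, the kinds agree and there is an
irreducible map in $D_J$ from the new object to $M$. If $u'=u$ and $(u,k)$
is of the first kind, the object is unchanged. Otherwise the new object is
$\tau_JM$. Here $\Hom(M,\tau_JM[1])\neq0$ gives $\Hom(\tau_JM,\tau M)\neq0$,
so $\lambda(\tau_JM)\geq\lambda(M)+2$. This proves the claim. Consequently
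the finite set $\{\vartheta\leq q\}$ is $\{(u,k):k\leq g(u)\}$ for a profile
$g$.

By \eqref{eq:hit}, $O_q\cap\Camb_J\subseteq O^J_g$. Conversely, suppose that
$\cV\subseteq D_J$ has a hit $(u,k)$ for $\Delta$ with $k\leq q$. We must
find such a hit whose object lies in $D_J$. If $M=M_{u,k}\notin D_J$, then
the position is of the second kind and $\lambda(M)\geq0$. Shifting $M$ to a
module does not raise its level, so we may assume that $M$ is a module. It is
not $\sP_s$.

Choose $e\colon\sP_s^n\to M$ with $\Hom(\sP_s,e)$ bijective. Its kernel and
cokernel lie in ${}^\perp\cV\cap D_J$, and are not both zero. A summand of
the cokernel has level between $0$ and $\lambda(M)$. A summand of the kernel
is a simple projective $\sS_v$ with $v\in L$, and $\sS_v[1]$ has level $-1$.
Either gives the required hit. This proves \eqref{eq:restrict}, and
Theorem~\ref{thm:AST} transfers it to $\NN$.

For $x\in\Camb_J$ we have $\kappa^{-1}x=j(\kappa_J^{-1}x)$, since the two
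torsion-free classes coincide. Here $i_J=p^*$, so \eqref{eq:pull} and its
right adjoint read
\[
 \Se^{-1}i_J\cong j_!\Se_J^{-1},\qquad \Se_J^{-1}r_J\cong j^*\Se^{-1}.
\]
The two inclusions now follow from \eqref{eq:restrict} and from
Corollary~\ref{cor:support} for $\Delta$ and for $J$.

Now suppose that $s\in L$. Reflecting at all vertices of $R$ gives an
algebra $\bar H$ for the opposite bipartition. Let $G$ be the composite of
the equivalences of Lemma~\ref{lem:reflect}. By part (1) of that lemma,
$\Se G$ is marked. It therefore induces an equivalence between the two
categories $\cP(X_J)={}^\perp\cK_s$, commuting with $i_J$ and $r_J$. The
induced equivalence is marked by \eqref{eq:BC}. So the assertion follows
from the case already proved, applied to $\bar H$.
\end{proof}

\section{The comparison theorem}\label{sec:comparison}

Let $\partial\subseteq\NN$ be the set of antichains whose support is not all
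of $\Delta$. For $A\in\partial$, let $\ell(A)$ be the least $k\geq1$ with
$\rho^{-k}A\in\partial$. Thus $A\in O_q$ if and only if $\ell(A)>q$.

\begin{theorem}\label{thm:comparison}
Suppose that $O_q\subseteq\NN$ is a complex for every integer $q\geq0$, and
that $O^J_g\subseteq\NN_J$ is a complex for every $J\subsetneq\Delta$ and
every profile $g$ on $J$. Then there is a marked equivalence
$\cD(\NN)\to\cD(\Camb)$.
\end{theorem}

\begin{proof}
By induction on $J\subseteq\Delta$, we construct marked equivalences
$F_J\colon\cD(\NN_J)\to\cD(\Camb_J)$ such that $i_JF_JP_A$ is independent of
$J\supseteq\supp A$, up to isomorphism. For $J=\varnothing$ both posets are
points. The hypothesis passes to subdiagrams, so it suffices to construct
$F_\Delta$ from the $F_J$ with $J\subsetneq\Delta$.

\emph{The window for $\NN$.} Proposition~\ref{prop:NN} gives
$\cE_q=\cP(O_q)$. Also $P_A\in\cK$ for $A\notin\partial$, and $O_q$ is empty
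for large $q$. So Theorem~\ref{thm:window} applies to
$(P_A)_{A\in\partial}$ and $\ell$.

\emph{The family for $\Camb$.} For $A\in\partial$, put $T_A=i_JF_JP_A$,
where $J$ is any proper subset containing $\supp A$. Then $\Hom(T_A,\cK)=0$.
If $s\in\supp B$, then $T_B\in\cK_s$ by \eqref{eq:BC}. Hence all spaces
$\Hom(T_A,T_B[n])$ vanish unless $\supp B\subseteq\supp A$. In that case
they are computed by $F_{\supp A}$. It follows that $\Hom(T_A,T_B[n])$ is
$\kk$ for $n=0$ and $B\leq A$, and is zero otherwise.

For $C\leq B\leq A$, the composite of nonzero maps $T_A\to T_B\to T_C$ is
nonzero, again by $F_{\supp A}$. Choose a nonzero map $T_A\to T_\varnothing$
for each $A$, and scale each $T_A\to T_B$ to commute with these choices.
This identifies the linear category on the $T_A$ with that on the $P_A$, for
$A\in\partial$.

\emph{The window for $\Camb$.} Fix $q$ and $J=\Delta\setminus s$, and take
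$g$ from Proposition~\ref{prop:restrict}. Proposition~\ref{prop:NN} for $J$,
transported by $F_J$, shows that $i_J\cE^J_g$ is generated by the $T_A$ with
$A\in O_q\cap\NN_J$. The inclusion $i_J\cE^J_g\subseteq\cE_q$ gives condition
(1) of Theorem~\ref{thm:window}.

For $E\in\cE_q$, consider the triangle $i_Jr_JE\to E\to E'$. Its first term
lies in $i_J\cE^J_g$, so $E'\in\cE_q\cap\cK_s$. If $E\in\cK_t$ for some
$t\neq s$, then also $E'\in\cK_t$, by \eqref{eq:BC}. Performing this step
for each $s$ in turn ends in $\cE_q\cap\cK$, which gives (2). Condition (3)
was noted after \eqref{eq:hit}.

\emph{Conclusion.} The two windows are tilting complexes, and the categories
on their summands are isomorphic. Rickard's theorem \cite{Rickard} gives an
equivalence $F_\Delta$ with $F_\Delta P_A\cong T_A$ for $A\in\partial$. It
maps $\cP(\NN_{\Delta\setminus s})$ onto $\cP(\Camb_{\Delta\setminus s})$.
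Taking right orthogonals shows that it is marked.
\end{proof}

\begin{exm}
In type $A_3$ the set $\partial$ has nine elements. We have
$\ell(\varnothing)=4$, and $\ell=2$ for each of the two singletons of height
two. The other six antichains have $\ell=1$. The window has $4+4+6=14$
summands.
\end{exm}

\section{Return times in types $A$ and $D$}\label{sec:classical}

Call an antichain \emph{clear} for $(s,k)$ if it has no hit
$(t,l)\neq(s,k)$ with $l\leq k-\operatorname{dist}(s,t)$. To show that every
$O_g$ is a complex, it suffices to prove the following statement.
\begin{itemize}
\item[$(*)$] If $A$ and $B=A\cup\{\alpha\}$ are antichains that are clear
for $(s,k)$, and $A$ has a hit at $(s,k)$, then so does $B$.
\end{itemize}
Indeed, suppose that $B\in O_g$ and $A\notin O_g$. Choose a hit $(s,k)$ of
$A$ with $k\leq g(s)$ and $k$ minimal. Both antichains are clear for $(s,k)$
because $g$ is a profile, and $(*)$ gives a contradiction.

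We prove $(*)$ by writing the hit as an inequality. Related descriptions of
rowmotion in these types are given in \cite{Panyushev,AST}.

\subsection{Type $A$}

\begin{proposition}\label{prop:A}
In type $A_n$, every $O_g$ is a complex.
\end{proposition}

\begin{proof}
The positive roots are the intervals $[a,b]\subseteq[1,n]$, ordered by
inclusion. Pad each antichain with the intervals $[i,i]$ for $i\leq0$ and
$i>n$. The roots of $\rho^{-1}A$ are the nonempty intervals $[a+1,b'-1]$,
where $[a,b]$ and $[a',b']$ are consecutive in the padded $A$.

Let $n_A(u,v)$ count the padded intervals contained in $[u,v]$. Suppose that
$[u+1,v-1]$ meets $[1,n]$, and that $A$ has no simple root in $[u,v]$. Each
consecutive pair inside $[u,v]$ then accounts for one interval of the padded
$\rho^{-1}A$ inside $[u+1,v-1]$. Two adjacent padding intervals account for
a padding interval. Hence
\begin{equation}\label{eq:Astep}
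 n_{\rho^{-1}A}(u+1,v-1)=\max(n_A(u,v)-1,0).
\end{equation}
By induction on $k$, an antichain that is clear for $(s,k)$ has a hit there
if and only if $n_A(s-k+1,s+k-1)\geq k$. This condition passes to supersets.
\end{proof}

\subsection{Type $D$}

Label the vertices of $D_{m+1}$, for $m\geq3$, by $1,\ldots,m-1,+,-$. The
positive roots correspond to the intervals $[a,b]$ with $1\leq a\leq b$ and
$a+b\leq2m$, where each interval with $b=m$ occurs twice, as $[a,m]^\pm$. We
call these doubled roots \emph{central}. The order is inclusion, except that
central roots of opposite signs are incomparable. In particular,
$\alpha_\pm=[m,m]^\pm$.

For an antichain $A$, let $\mathcal R(A)$ be the set consisting of
\begin{itemize}
\item the integers $2m-a$, for the left ends $a$ of roots of $A$;
\item the right ends $b\neq m$ of roots of $A$;
\item the integer $m$, if $A$ has two central roots;
\item all integers $\geq2m$.
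\end{itemize}
Let $\epsilon(A)=\pm1$ be the sign of the strictly shortest central root of
$A$. Put $\epsilon(A)=0$ if $A$ has no central root, or has two of equal
length.

\begin{lemma}\label{lem:shift}
Suppose that $\alpha_+,\alpha_-\notin A$. Then $\mathcal R(\rho^{-1}A)$ is
obtained from $\mathcal R(A)-1$ by deleting $i$ and $2m-i-1$ whenever
$\alpha_i,\alpha_{i+1}\in A$. Here $\alpha_0\in A$ by convention. Moreover,
$\epsilon(\rho^{-1}A)=\epsilon(A)$ if $m+1\in\mathcal R(A)$, and
$\epsilon(\rho^{-1}A)=-\epsilon(A)$ otherwise.
\end{lemma}

\begin{proof}
Let $\varphi(b)$ be the largest left end of a root of $A$ with right end at
most $b$, or $0$ if there is none. Let $\varphi^\pm$ be the left end of the
central root of sign $\pm$, or $\varphi(m-1)$ if there is none. The maximal
roots not above any root of $A$ are the following:
\begin{enumerate}
\item $[\varphi(b-1)+1,b-1]$, if nonempty, for each right end
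$b\notin\{m,m+1\}$, and for $b=m$ when $A$ has two central roots;
\item $[\varphi^\pm+1,m]^\pm$, when $\varphi^\pm<\varphi^\mp$ or
$m+1\in\mathcal R(A)$;
\item $[a+1,2m-a-1]$, where $a=\varphi(2m)$, when $a\leq m-2$ and
$[a,2m-a]\notin A$.
\end{enumerate}
An interval in (1) is empty exactly when $\alpha_{b-1},\alpha_b\in A$. Apart
from these cases, each left end $a$, and also $a=0$, produces the left end
$a+1$, unless $[a,2m-a]\in A$. In that last case $2m-a$ is also a right end,
and moves as one. By (2), $m\in\mathcal R(\rho^{-1}A)$ exactly when
$m+1\in\mathcal R(A)$. This gives the first assertion, and (2) gives the
second.
\end{proof}

\begin{proposition}\label{prop:D}
In type $D_{m+1}$, every $O_g$ is a complex.
\end{proposition}

\begin{proof}
Let $\beta(x)$ be the number of elements of $\mathcal R(A)$ that are at most
$x$. For $u\leq v$ with $u+v\leq2m$, put
\[
 N_A(u,v)=\beta(v)+\beta(2m-u)-\beta(2m-1).
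\]
Thus an element $x<2m$ of $\mathcal R(A)$ has weight $1$ if $x\leq v$,
weight $-1$ if $x>2m-u$, and weight $0$ otherwise. The elements $x\geq2m$
contribute a constant, which is zero for $u\geq1$.

If $1\leq v<m$, then $\max(N_A(u,v),0)=n_A(u,v)$, with padding on the left,
and \eqref{eq:Astep} holds as before. If $v\geq m$ and $A$ has no simple
root in $[u,v]$, then Lemma~\ref{lem:shift} gives
\begin{equation}\label{eq:Dstep}
 N_{\rho^{-1}A}(u+1,v-1)=N_A(u,v)-1,
\end{equation}
because each deleted pair has total weight zero.

\emph{Criteria for a hit.} Let $A$ be clear for $(s,k)$. Put $u=s-k+1$ and
$v=s+k-1$, reading $s=\pm$ as $m$. For $s<m$, the two recursions show that
the hit occurs exactly when $N_A(u,v)\geq k$.

By symmetry it remains to treat $s=+$. For $k=1$ the hit means
$\alpha_+\in A$, and for $k=2$ it means $[m-1,m]^+\in A$. Both conditions
pass to supersets. For $k\geq3$, put
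\[
 e=N_A(u,v)+|\epsilon(A)|-k,\qquad
 \sigma=\epsilon(A)\,(-1)^{|(m,v]\setminus\mathcal R(A)|}.
\]
We claim that the hit occurs exactly when
\begin{equation}\label{eq:spin}
 e>0,\qquad\text{or}\qquad e=0\text{ and }\sigma\neq-1 .
\end{equation}
By Lemma~\ref{lem:shift} and \eqref{eq:Dstep}, replacing $(A,k)$ by
$(\rho^{-1}A,k-1)$ changes neither $e$ nor $\sigma$. So we may compute them
for $C=\rho^{2-k}A$, with $k=2$. This antichain contains neither $\alpha_+$
nor $\alpha_{m-1}$. If it contains $\alpha_-$, then it has a second central
root, by item (2) in the proof of the lemma. There are three cases:
\begin{itemize}
\item If $C$ contains $\alpha_-$ and $[m-1,m]^+$, then $e=1$.
\item If $\alpha_-\notin C$ and $C$ has a central root with left end $m-1$,
then $e=0$ and $\sigma=\epsilon(C)$.
\item Otherwise $e<0$.
\end{itemize}
Thus \eqref{eq:spin} is equivalent to $[m-1,m]^+\in C$, as claimed.

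\emph{Adding a root.} For $v<m$, statement $(*)$ follows as in type $A$. In
the remaining cases $v\geq m$, and $A$ and $B$ avoid $\alpha_\pm$. Let
$\alpha$ have ends $a$ and $b$.

Suppose that $a\geq u$. Then $\mathcal R$ gains at least one element, and
all new elements are at most $2m-u$. Their weights are nonnegative, and
equal $1$ when $s=+$. This settles $s<m$. For $s=+$, either $e$ increases,
or $e$ is unchanged and $\epsilon$ becomes zero. So \eqref{eq:spin} is
preserved.

Suppose that $a<u$, and that either $b<m$ or $A$ has a central root with
left end at least $u$. In the second case $b=m$. The new elements $b$ and
$2m-a$ have weights $1$ and $-1$, and lie outside $(m,v]$. The sign
$\epsilon$ does not change, so neither do the criteria.

In the only remaining case, $a<u$ and $b\geq m$, and every root of $A$ with
left end at least $u$ has right end greater than $m$. These roots contribute
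at most $v-m$ to $N_A(u,v)$. The other roots, together with $|\epsilon(A)|$,
contribute at most zero. Hence $N_A(u,v)+|\epsilon(A)|\leq v-m<k$, and $A$
has no hit at $(s,k)$.
\end{proof}

\section{The exceptional types}\label{sec:exceptional}

\subsection{Type $E_6$}

Number the diagram so that $1,3,4,5,6$ is a path and $2$ is joined to $4$.
Write a root as a word in its simple summands, and let $*$ be the diagram
involution.

\begin{proposition}\label{prop:E6}
In type $E_6$, the set $O_q$ is a complex for every integer $q\geq0$.
\end{proposition}

\begin{proof}
The set $O_1$ is defined by avoiding the simple roots. For $B\in O_1$, we
have $\alpha_s\in\rho^{-1}B$ exactly when $B$ contains all upper covers of
$\alpha_s$. So $O_2$ is defined by also avoiding $13$, $24$ and $56$. For
$B\in O_2$, we have $13\in\rho^{-1}B$ exactly when $B$ contains $134$ or
$34$, and symmetrically for $56$. We have $24\in\rho^{-1}B$ exactly when $B$
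meets both $\{234,34\}$ and $\{245,45\}$. So $O_3$ is defined by also
avoiding $34$, $45$, $134$, $456$ and the pair $\{234,245\}$.

There remain $23$ roots. Up to $*$, they are
\begin{gather*}
 a=234,\quad b=345,\quad c=1234,\quad d=1345,\quad e=2345,\quad f=12345,\\
 g=13456,\quad i=23445,\quad j=123456,\quad k=123445,\quad l=1233445,\\
 m=1234456,\quad n=12334456,
\end{gather*}
and the roots $o,p,\theta$ of heights $9,10,11$. These letters denote roots
only within this proof. The roots $a,c,d,f,k,l,n$ are moved by $*$, and the
others are fixed. Up to $*$, the upper covers are
\begin{gather*}
 a<c,e;\quad b<d,e,d^*;\quad c<f;\quad d<f,g;\quad e<f,i,f^*;\quad f<j,k;\\
 g<j;\quad i<k,k^*;\quad j<m;\quad k<l,m;\quad l<n;\quad m<n,n^*;\\
 n<o<p<\theta .
\end{gather*}

Put $U_3=O_3$. For $q\geq4$, let $U_q$ consist of the members of $U_{q-1}$
that contain no set in row $q$ below, nor its image under $*$. Juxtaposition
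denotes a set of roots. Each $U_q$ is a complex, and we show by induction
that $U_q=O_q$.
\[
\begin{array}{r|l}
 q&\text{forbidden sets}\\ \hline
 4&cd,\ cb,\ ad,\ ab,\ cec^*\\
 5&fg,\ fd^*,\ eg,\ ed^*,\ a^*g,\ fif^*,\ did^*\\
 6&jk,\ ji,\ f^*k,\ f^*i,\ c^*k,\ c^*i,\ ec^*,\ ac^*,\ gkk^*,\ cgc^*\\
 7&ml,\ k^*l,\ f^*l,\ d^*l,\ kk^*,\ d^*k,\ ff^*,\ cf^*,\ cd^*,\ dd^*,\ e,\
 jll^*\\
 8&nn^*,\ nl^*,\ jl,\ gl,\ gk,\ gc,\ gi,\ di,\ da^*,\ m\\
 9&a,\ c,\ f,\ j,\ k,\ n,\ o,\ ll^*\\
 10&b,\ d,\ g,\ i,\ l,\ p\\
 11&\theta\\
 12&\varnothing
\end{array}
\]

\emph{The inclusion $U_{q+1}\subseteq O_{q+1}$.} Let $B\in O_3$ and
$M\subseteq\rho^{-1}B$. For each upper cover $\gamma$ of a root of $M$, the
antichain $B$ contains a root that is below $\gamma$ and not below any root
of $M$. For $M=\{34\}$ and $\gamma=134$, no such root is available. For the
other forbidden sets of rows $3$ to $8$, this rule gives the implications
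below. Here $M\Rightarrow(x|y)z$ means that $B$ contains $z$ and one of
$x,y$.
\[
\begin{array}{r|l}
 3&134\Rightarrow(c|a)(d|b);\quad aa^*\Rightarrow c(e|b)c^*\\ \hline
 4&cd,\,ad,\,cb\Rightarrow(f|e|a^*)(g|d^*);\quad ab\Rightarrow cd;\\
  &cec^*\Rightarrow(f|d)\,i\,(f^*|d^*)\\ \hline
 5&fg,\,fd^*,\,eg,\,ed^*\Rightarrow(j|f^*|c^*)(k|i);\quad
   a^*g\Rightarrow(e|a)c^*;\\
  &fif^*\Rightarrow(j|g)kk^*;\quad did^*\Rightarrow(f|c)\,g\,(f^*|c^*)\\
 \hline
 6&jk,\,f^*k\Rightarrow(m|k^*)l;\quad ji\Rightarrow kk^*;\quad
   f^*i\Rightarrow(k|f|c|d)k^*;\\
  &c^*k\Rightarrow(f^*|d^*)l;\quad
   c^*i,\,ec^*\Rightarrow(k|f|c|d)(f^*|d^*);\\
  &ac^*\Rightarrow c(e|b);\quad gkk^*\Rightarrow jll^*;\quad
   cgc^*\Rightarrow(f|e)(f^*|e)\\ \hline
 7&ml\Rightarrow n(n^*|l^*);\quad k^*l,\,kk^*\Rightarrow(m|j|g)l^*;\quad
   f^*l\Rightarrow(j|g)k^*;\\
  &d^*l,\,d^*k\Rightarrow g(f^*|c^*);\quad ff^*\Rightarrow(j|g)(k|i);\quad
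   cf^*\Rightarrow(f|d)(k^*|i);\\
  &cd^*\Rightarrow(g|d)(f^*|e|c^*|a^*);\quad
   dd^*\Rightarrow g(f|c|e|a|a^*);\\
  &e\Rightarrow i(f|c|d);\quad jll^*\Rightarrow m\\ \hline
 8&nn^*\Rightarrow o;\quad nl^*\Rightarrow n^*;\quad
   jl\Rightarrow(m|k^*);\quad gl,\,gk\Rightarrow(j|f^*|c^*);\\
  &gc\Rightarrow(f|e|a^*);\quad gi\Rightarrow(k|f|c);\quad
   di\Rightarrow(f|c);\quad da^*\Rightarrow c^*;\\
  &m\Rightarrow(n|l)(n^*|l^*)
\end{array}
\]
Every outcome in row $q$ contains a set forbidden in a row at most $q+1$.
Now let $B\in U_{q+1}\subseteq U_q=O_q$. Then $\rho^{-1}B$ has full support
and lies in $O_{q-1}$. By the table it avoids row $q$, so it lies in $O_q$.
Hence $B\in O_{q+1}$.

For $q\geq9$ the inclusion is immediate, since
$U_{10}=\{\varnothing,\{\theta\}\}$, $U_{11}=\{\varnothing\}$,
$\rho^{-1}\varnothing=\{\theta\}$ and $\rho^{-1}\{\theta\}=\{p\}$.

\emph{Equality.} The set $O_{q+1}$ is the image under $\rho$ of the members
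of $O_q$ with full support. It therefore suffices to show that $|U_{q+1}|$
is the number of members of $U_q$ with full support. The next table counts
the antichains of $U_q$ of sizes $0,1,2,\ldots$. It is read off from the
covers and the forbidden sets above.
\[
\begin{array}{r|l|r|l|r}
 q&U_q&\text{total}&\text{full support}&\text{total}\\ \hline
 3&1,23,69,65,18,2&178&0,7,46,57,18,2&130\\
 4&1,23,61,41,4&130&0,7,46,41,4&98\\
 5&1,23,52,21,1&98&0,7,39,21,1&68\\
 6&1,23,37,7&68&0,7,32,7&46\\
 7&1,22,20,3&46&0,7,16,3&26\\
 8&1,21,4&26&0,6,4&10\\
 9&1,9&10&0,2&2\\
 10&1,1&2&0,1&1\\
 11&1&1&0&0
\end{array}
\]
The last entry of each row is the first total of the next, and $U_{12}$ is
empty. This completes the induction.
\end{proof}

\subsection{Folding and the conjecture}

\begin{proposition}\label{prop:fold}
In types $B_n$, $C_n$ and $G_2$, every $O_g$ is a complex. In type $F_4$,
the set $O_q$ is a complex for every integer $q\geq0$.
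\end{proposition}

\begin{proof}
The root posets of types $B_n$ and $C_n$ are isomorphic. The root posets of
types $C_n$, $G_2$ and $F_4$ are the quotients of those of types $A_{2n-1}$,
$D_4$ and $E_6$ by a diagram automorphism. Antichains of the quotient are
the invariant antichains. This identification respects inclusion, simple
roots and rowmotion. A profile pulls back to a profile, and a constant to a
constant. Apply Propositions~\ref{prop:A}, \ref{prop:D} and~\ref{prop:E6}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\Phi$ be irreducible, with Coxeter number $h$, and not of type $E_7$ or
$E_8$. Over any field, $\cD(\NN)\simeq\cD(\Camb)$, and the Serre functor of
$\cD(\NN)$ satisfies $\Se^{2h+2}\cong[2|\Phi^+|]$.
\end{corollary}

\begin{proof}
Every proper subdiagram has only classical components. Rowmotion acts on the
components separately, so $O^J_g$ is a complex when this is true for each
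component. Thus Theorem~\ref{thm:comparison} applies. The relation for $\Se$
holds in $\cD(\Camb)$ by \cite[Proposition~7.10]{Kleinau}, and passes through
the equivalence.
\end{proof}

\subsection{The two remaining types}\label{subsec:remaining}

Sections~\ref{sec:prelim} to~\ref{sec:comparison} apply to $E_7$ and $E_8$
as well. For $E_7$, it would suffice to check that the sets $O_q$ of type
$E_7$ and all the sets $O_g$ of type $E_6$ are complexes. For $E_8$, one
would need in addition the sets $O_q$ of type $E_8$ and all the sets $O_g$
of type $E_7$. These are finite statements about rowmotion on at most $25080$
antichains. We have not verified them, and the conjecture remains open in
these two types.

\end{document}
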